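\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ka}{{\mathfrak s}}
\newcommand{\bs}{{\bm{\mathfrak s}}}
\newcommand{\Y}{\mathscr Y^{\bs}}
\newcommand{\SY}{\mathscr{SY}^{\bs}}
\newcommand{\Yi}{\mathbf Y^{\bs}_\imath}
\newcommand{\Yb}{\overline{\mathbf Y}{}^{\bs}_\imath}
\newcommand{\rY}{\mathrm Y}
\newcommand{\rU}{\mathrm U}
\newcommand{\pa}{\partial}
\newcommand{\tb}{\tilde b}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
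\newcommand{\sfc}{\mathsf c}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Drinfeld presentation of twisted super Yangians]
{A short proof of the Drinfeld presentation of twisted super Yangians
of quasi-split type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lu's isomorphism between the Drinfeld and R-matrix
presentations of twisted super Yangians of quasi-split type A. The current
relations are obtained in all ranks at once from two coefficients of the
reflection equation, without rank reduction or separate calculations in low
rank. We treat every symmetric parity sequence. When the Dynkin diagram has
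more than two nodes and two adjacent odd ones, we show that the original
statement fails, and we supply the quartic Serre relations which repair it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The reflection equation, studied by Sklyanin \cite{Skl88} in connection with
open spin chains, gives rise to coideal subalgebras of Yangians known as
twisted Yangians. Those of type AIII were investigated by Molev and Ragoucy
\cite{MR02}, and their super analogues in \cite{RS07,Lu23}. Presentations by
Drinfeld currents came much later. They were found by Gauss decomposition in
\cite{LWZ23} for type AI and in \cite{LZ24} for quasi-split type AIII. Further
classical types are treated in \cite{Reg26a,Reg26b}, and finite presentations
and other comparison theorems for simple Lie algebras in \cite{HL26,Lu26b}.

The super case is the subject of Lu's paper \cite{Lu26a}. To a symmetric parity
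sequence $\bs$ of length $N$ it attaches a superalgebra $\Yi$ given by current
relations, and a subalgebra $\SY$ of the reflection superalgebra. Its main
theorem \cite[Thm.~5.1]{Lu26a} states that the Gauss decomposition defines an
isomorphism $\Phi:\Yi\to\SY$. The proof follows \cite{JLM18,LZ24}. A fusion
calculation in four tensor factors yields a rank reduction homomorphism, and
the relations are then computed separately for $N=2,3,4,5$. The current
relations of the untwisted super Yangian and parts of the treatment of the
Serre relations are imported from other papers.

The purpose of this article is to give a proof which needs none of these steps.
We expand the reflection equation in one spectral parameter and keep two
coefficients. The first describes the commutators of the generating matrix with
the generators of degree zero. The second gives a derivation which kills the
Cartan currents and sends $b_{i,r}$ to $b_{i,r+1}$. Both formulas pass directly
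to the Gauss factors, and applying the derivation to the degree zero commutators
produces all quadratic relations. The three kinds of cubic Serre relations are
then reduced to degree zero by a single argument. From the theory of Yangians
we quote only the PBW theorem for the RTT generators and the standard
homomorphisms recalled in \S\ref{sec:Y}.

The statement of the theorem needs a correction. In \cite{Lu26a} the quartic
Serre relation is imposed at an odd node only if both its neighbours are even.
The spanning argument there rests on \cite{Tsy20}, where the same restriction is
made and the other quartic relations are said to be redundant
\cite[Rem.~2.14(b)]{Tsy20}. They are in fact needed at every odd node with two
neighbours, as in Yamane's presentation \cite{Yam94}. For every symmetric $\bs$
we prove that $\Phi$ is a surjective homomorphism whose kernel is generated by
the missing relations \eqref{extra}; see Theorem~\ref{main}. There are no such
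relations if $N\lle3$ or if no two odd nodes are adjacent, and our theorem is
then exactly \cite[Thm.~5.1]{Lu26a}. For all other $\bs$, for instance
$(-1,-1,1,-1,-1)$, the map $\Phi$ is not injective; see Theorem~\ref{sharp}.
Thus the original statement is proved in every case in which it holds.

Several of our tools have a history. Raising modes by a Cartan element of degree
one goes back to Levendorskii \cite{Lev93}; see also \cite{GNW18,HL26}.
Conjugation by a Cartan current is treated as multiplication by a rational
function in \cite{GTL16}. Differentiating a matrix factorization is familiar
from the Toda lattice \cite{Sym80}. The reduction of the cubic relations to
degree zero is known from \cite{LWZ23,LZ24,Lu26a}; our proof of it is modelled
on the Feigin--Odesskii wheel conditions, for which see \cite{Tsy20}. The
generators, and the deduction of injectivity from a spanning set, are those of
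\cite{LZ24,Lu26a}, in the tradition of \cite{BK05}. Inhomogeneous quartic
relations for $\imath$quantum supergroups, analogous to \eqref{extra} with
$r=0$, were found by Cui and Shen \cite{CS26}.

Section~\ref{sec:Dr} deals with the current relations, and Section~\ref{sec:R}
with the two commutator formulas. In Section~\ref{sec:G} these formulas are
transferred to the Gauss factors. The main results are proved in
Section~\ref{sec:main}, apart from the verification of the relations, which
occupies Section~\ref{sec:rel}.

\section{Twisted super Yangians in Drinfeld presentation}\label{sec:Dr}

\subsection{Lie superalgebra}
The ground field is $\C$, and $\N=\{0,1,2,\dots\}$. Fix $N\gge2$, write
$i'=N+1-i$, and fix signs $\bs=(\ka_1,\dots,\ka_N)$ with
$\ka_i=\ka_{i'}=(-1)^{|i|}$. Let $\C^\bs$ be the superspace whose $i$-th basis
vector has parity $|i|$, and let $\gl^\bs=\mathrm{End}(\C^\bs)$. Its matrix unit
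$e_{ij}$ has weight $\epsilon_i-\epsilon_j$. The brackets $[\ ,\ ]$ and
$\{\ ,\ \}$ denote the supercommutator and the super anticommutator.

The \emph{nodes} are the elements of $\I^0=\{1,\dots,N-1\}$. Set
\[
\alpha_i=\epsilon_i-\epsilon_{i+1},\qquad
(\epsilon_i,\epsilon_j)=\ka_i\delta_{ij},\qquad
c_{ij}=(\alpha_i,\alpha_j),\qquad \tau i=N-i .
\]
Thus $c_{ii}=\ka_i+\ka_{i+1}$, $c_{i,i+1}=-\ka_{i+1}$,
$c_{\tau i,\tau j}=c_{ij}$ and $\ka_{\tau i}=\ka_{i+1}$. The parity of the node
$i$ is $|\alpha_i|=|i|+|i+1|$. It is preserved by $\tau$, and a node fixed by
$\tau$ is even. We also put
\[
\varrho_i=\ka_1+\dots+\ka_i,\qquad \varkappa=\tfrac12\varrho_N,\qquad
\sigma_i=\tfrac12(\varkappa-\varrho_i),
\]
so that $\sigma_{\tau i}=-\sigma_i$ and $\sigma_{i-1}-\sigma_i=\ka_i/2$.

\subsection{Drinfeld presentation}
Below, $\Sym$ denotes the sum over the two orderings of the subscripts $1,2$.

\begin{dfn}[{\cite[Def.~2.1]{Lu26a}}]\label{def}
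The superalgebra $\Yi$ has even generators $h_{i,r}$ and generators $b_{i,r}$ of
parity $|\alpha_i|$, where $i\in\I^0$ and $r\in\N$. With $h_{i,-1}=1$ and
$h_{i,r}=0$ for $r<-1$, its relations are
\begin{align}
&[h_{i,r},h_{j,s}]=0,\qquad h_{\tau i,0}=-h_{i,0},\label{hh}\\
&[h_{i,r},b_{j,s}]-[h_{i,r-2},b_{j,s+2}]
 =\tfrac{c_{ij}-c_{\tau i,j}}2\{h_{i,r-1},b_{j,s}\}\notag\\
&\hspace{3.5cm}+\tfrac{c_{ij}+c_{\tau i,j}}2\{h_{i,r-2},b_{j,s+1}\}
 +\tfrac{c_{ij}c_{\tau i,j}}4[h_{i,r-2},b_{j,s}],\label{hb}\\
&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]
 =\tfrac{c_{ij}}2\{b_{i,r},b_{j,s}\}
 -2\delta_{\tau i,j}(-1)^r\ka_ih_{j,r+s+1},\label{bb}\\
&[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^r\ka_ih_{j,r+s}
 \qquad\text{if }c_{ij}=0,\label{bb0}
\end{align}
together with the following. If $i$ is even and $j=i\pm1$, then
\begin{multline}\label{cubic}
\Sym\big[b_{i,k_1},[b_{i,k_2},b_{j,r}]\big]\\
=\begin{cases}
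0,&\tau i\ne i,j,\\[2pt]
(-1)^{k_1}\sum_{p\gge0}4^{-p}\big(\ka_i[h_{i,k_1+k_2-2p-1},b_{j,r+1}]
 -\{h_{i,k_1+k_2-2p-1},b_{j,r}\}\big),&\tau i=i,\\[2pt]
\frac43\Sym(-1)^{k_1}\sum_{p=0}^{k_1+r}3^{-p}\ka_i
 [b_{i,k_2+p},h_{j,k_1+r-p}],&\tau i=j.
\end{cases}
\end{multline}
If $i$ is odd and $i\pm1$ are both even nodes, then
\begin{equation}\label{quartic}
\big[[b_{i-1,r},b_{i,0}],[b_{i,0},b_{i+1,s}]\big]=0 .
\end{equation}
\end{dfn}

\begin{dfn}
An odd node $i$ is \emph{exceptional} if $1<i<N-1$ and at least one of the nodes
$i\pm1$ is odd. Let $\Yb$ be the quotient of $\Yi$ by the relations
\begin{equation}\label{extra}
\big[[b_{j,r},b_{i,0}],[b_{i,0},b_{k,0}]\big]
=\delta_{k,\tau i}\,(j-k)\,[b_{j,r},b_{i,0}],
\end{equation}
where $i$ is exceptional, $\{j,k\}=\{i-1,i+1\}$, $j\ne\tau i$ and $r\in\N$.
\end{dfn}

If $N\lle3$ or no two odd nodes are adjacent, there are no exceptional nodes and
$\Yb=\Yi$.

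Put $h_i(u)=1+\sum_rh_{i,r}u^{-r-1}$ and $b_i(u)=\sum_rb_{i,r}u^{-r-1}$. By a
\emph{current} we mean a linear map $p\mapsto\langle Z,p\rangle$ from a
polynomial ring to the superalgebra under consideration. The basic example is
$\sfb_i(x)$, given by $\langle\sfb_i(x),x^r\rangle=b_{i,r}$. Polynomials act on
currents by $\langle qZ,p\rangle=\langle Z,qp\rangle$, and currents in disjoint
sets of variables multiply by
$\langle Z_1Z_2,p_1p_2\rangle=\langle Z_1,p_1\rangle\langle Z_2,p_2\rangle$.
Rational functions of $u$ are expanded at $u=\infty$ and paired coefficientwise;
for example, $b_i(u)=\langle\sfb_i(x),(u-x)^{-1}\rangle$. We write $\Res$ for
the coefficient of $u^{-1}$.

With $c=c_{ij}$ and $\bar c=c_{\tau i,j}$, relation \eqref{hb} reads
\begin{equation}\label{hb'}
\big(u^2-x^2-\tfrac{c\bar c}4\big)[h_i(u),\sfb_j(x)]
=\big(\tfrac{c-\bar c}2u+\tfrac{c+\bar c}2x\big)\{h_i(u),\sfb_j(x)\}.
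\end{equation}
Relation \eqref{bb} says that
$Q_{ij}(x,y):=(x-y)[\sfb_i(x),\sfb_j(y)]-\frac{c_{ij}}2\{\sfb_i(x),\sfb_j(y)\}$
satisfies
\begin{equation}\label{bb'}
\langle Q_{ij}(x,y),p(x,y)\rangle
=-2\delta_{\tau i,j}\,\ka_i\Res u\,p(-u,u)\,h_j(u).
\end{equation}

\begin{lem}[{cf.~\cite[Lem.~2.2]{Lu26a}}]\label{lem:sym}
The relations \eqref{hh} and \eqref{bb} imply $h_{\tau i}(u)=h_i(-u)$.
Conversely, if this equality holds for all $i$, then \eqref{bb} and \eqref{bb0}
for $(i,j)$ imply the same relations for $(j,i)$.
\end{lem}
\begin{proof}
Let $\omega=(-1)^{|\alpha_i||\alpha_j|}$. Then $Q_{ji}(y,x)=\omega Q_{ij}(x,y)$
and $[b_{j,s},b_{i,r}]=-\omega[b_{i,r},b_{j,s}]$. If $j=\tau i$, we also have
$\omega\ka_i=\ka_j$. Both claims follow by comparing the right hand sides.
\end{proof}

\subsection{A PBW spanning set}
For nodes $i\lle j$ let
$b_{[i,j],r}=[b_{j,0},[b_{j-1,0},\cdots[b_{i+1,0},b_{i,r}]\cdots]]$. Fix any
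total order on the elements
\begin{equation}\label{set}
b_{[i,j],r}\quad(i\lle j),\qquad h_{i,r}\quad(i<\tau i),\qquad
h_{i,2r+1}\quad(i=\tau i),\qquad r\in\N .
\end{equation}
A \emph{PBW monomial} is an ordered monomial in them with no repeated odd factor.

\begin{prop}\label{span}
The PBW monomials span $\Yb$.
\end{prop}
\begin{proof}
Filter $\Yb$ by giving $h_{i,r}$ and $b_{i,r}$ degree $r+1$, and mark images in
the associated graded superalgebra by a tilde. There, all the relations
\eqref{hb}--\eqref{extra} hold with zero right hand side. Hence the
$\tilde h_{i,r}$ are central, and by Lemma~\ref{lem:sym} only those in
\eqref{set} are needed. Moreover, $[\tb_{i,r},\tb_{j,s}]$ depends on $r,s$ only
through $r+s$, and it vanishes if $c_{ij}=0$. It suffices to show that the span
of the $\tb_{[i,j],r}$ is stable under each $\ad\tb_{k,s}$, for it is then the
Lie superalgebra generated by the $\tb_{k,s}$.

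Since distant nodes supercommute, all bracketings of the sequence
$\tb_{j,r_j},\tb_{j-1,r_{j-1}},\dots,\tb_{i,r_i}$ agree, and therefore they
equal $\tb_{[i,j],r_i+\dots+r_j}$. This settles the case $k\notin[i,j]$. For
$k\in[i,j]$ we claim that $[\tb_{k,s},\tb_{[i,j],r}]=0$. By rebracketing, we may
assume $[i,j]\subset[k-1,k+1]$.

\emph{One node.} For odd $k$ we have $c_{kk}=0$. For even $k$, the bracket
$[\tb_{k,s},\tb_{k,r}]$ is both symmetric and antisymmetric in $r,s$.

\emph{Two nodes $k,m$.} By the previous case,
\[
[\tb_{k,s},[\tb_{k,0},\tb_{m,r}]]=\pm[\tb_{k,0},[\tb_{k,s},\tb_{m,r}]]
=\pm(\ad\tb_{k,0})^2\,\tb_{m,r+s}.
\]
This vanishes by \eqref{cubic} for even $k$, and because $\tb_{k,0}^2=0$ for odd
$k$.

\emph{Three nodes.} For either labelling $\{m,n\}=\{k-1,k+1\}$ we have
$\tb_{[k-1,k+1],r}=\pm[\tb_{m,r},[\tb_{k,0},\tb_{n,0}]]$. By the previous case,
its bracket with $\tb_{k,s}$ is
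$\pm[[\tb_{m,r+s},\tb_{k,0}],[\tb_{k,0},\tb_{n,0}]]$. For odd $k$ this vanishes
by \eqref{quartic} or \eqref{extra}. For even $k$ it equals
$\pm\frac12(\ad\tb_{k,0})^2[\tb_{m,r+s},\tb_{n,0}]=0$.
\end{proof}

\subsection{On Serre relations}

\begin{prop}\label{serre}
Suppose that elements $h_{i,r},b_{i,r}$ of a superalgebra satisfy
\eqref{hh}--\eqref{bb}, and that there is an even derivation $\pa$ with
$\pa h_{i,r}=0$ and $\pa b_{i,r}=b_{i,r+1}$. Then \eqref{cubic} follows from its
case $k_1=k_2=r=0$.
\end{prop}
\begin{proof}
Write $\ka=\ka_i$, $\sfc=\sfb_j(y)$, and $\sfa_n=\sfb_i(x_n)$, $t_n=x_n-y$ for
$n=1,2$. Let $\sfS$ and $\sfT$ be the currents whose values on
$x_1^{k_1}x_2^{k_2}y^r$ are the left and right hand sides of \eqref{cubic}. The
ring of polynomials symmetric in $x_1,x_2$ is generated by
\[
q_0=x_1+x_2+y,\qquad q_1=t_1+t_2,\qquad q_2=t_1t_2+\tfrac14 .
\]
We shall show that $q_1$ and $q_2$ kill $\sfS-\sfT$, and that $q_0$ acts on it
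as $\pa$. Put
\[
Q_0=Q_{ii}(x_1,x_2)=\Sym(x_1-x_2-\ka)\sfa_1\sfa_2,\qquad
Q_n=Q_{ij}(x_n,y)=t_n[\sfa_n,\sfc]+\tfrac\ka2\{\sfa_n,\sfc\}.
\]
The following two identities are formal:
\begin{equation}\label{syz}
\begin{split}
q_1\sfS&=[Q_0,\sfc]+2\Sym[\sfa_2,Q_1],\\
q_2\sfS&=-\tfrac\ka2\{Q_0,\sfc\}
 +\Sym\big(t_2[\sfa_2,Q_1]-\tfrac\ka2\{\sfa_2,Q_1\}\big).
\end{split}
\end{equation}
For the first, multiply $\sfS=\Sym[\sfa_2,[\sfa_1,\sfc]]$ by
$q_1=(x_2-x_1)+2t_1$ under the sign $\Sym$, and use the Jacobi identity and
$\Sym[\sfa_2,\{\sfa_1,\sfc\}]=[\{\sfa_1,\sfa_2\},\sfc]$. For the second, write
$\sfS=\Sym(\{\sfa_1\sfa_2,\sfc\}-2\sfa_1\sfc\,\sfa_2)$ and substitute
\[
2q_2\,\sfa_1\sfc\,\sfa_2
=(t_1-\tfrac\ka2)(t_2+\tfrac\ka2)\{\sfa_1\sfa_2,\sfc\}
+(t_2+\tfrac\ka2)Q_1\sfa_2-(t_1-\tfrac\ka2)\sfa_1Q_2 .
\]
We now check that $\sfT$ also satisfies \eqref{syz}. If $\tau i\ne i,j$, then
$Q_0,Q_1,Q_2$ and $\sfT$ all vanish.

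If $\tau i=i$, then $Q_1=0$. Let $C^-=[h_i(u),\sfc]$, $C^+=\{h_i(u),\sfc\}$, and
$\bar p=p(-u,u,y)$ for a polynomial $p(x_1,x_2,y)$. Summing the geometric series
in \eqref{cubic} gives
\[
\langle\sfT,p\rangle=\Res u\langle W,\bar p\rangle,\qquad
W=\frac{\ka yC^--C^+}{u^2-\frac14}.
\]
Here $\bar q_1=-2y$ and $\bar q_2=y^2-u^2+\frac14$, while \eqref{hb'} reads
$\bar q_2C^-=\ka yC^+$. Hence $\bar q_1W=-2\ka C^-$ and $\bar q_2W=C^+$. By
\eqref{bb'}, this gives \eqref{syz} for $\sfT$. Note that $\sfT$ is symmetric in
$x_1,x_2$, since $W$ is even in $u$ by Lemma~\ref{lem:sym}.

If $\tau i=j$, then $Q_0=0$. Let $x=x_2$, $C^-=[\sfa_2,h_j(u)]$,
$C^+=\{\sfa_2,h_j(u)\}$ and $\bar p=p(-u,x,u)$. Now $\sfT=\Sym\sfT'$, where
\[
\langle\sfT',p\rangle=\Res u\langle W,\bar p\rangle,\qquad
W=\frac{4\ka\,C^-}{3u-x}.
\]
Here $\bar q_1=x-3u$ and $2\bar q_2=(3u-x)(u-x)+(u^2-x^2+\frac12)$, while
\eqref{hb'} reads $(u^2-x^2+\frac12)C^-=\frac\ka2(3u-x)C^+$. Hence
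$\bar q_1W=-4\ka C^-$ and $\bar q_2W=2\ka(u-x)C^-+C^+$. By \eqref{bb'}, this
again gives \eqref{syz} for $\sfT$.

Thus $Z=\sfS-\sfT$ is symmetric in $x_1,x_2$ and is killed by $q_1,q_2$, so it is
determined by its values on the powers of $q_0$. Finally,
$\pa\langle Z,p\rangle=\langle Z,q_0p\rangle$. This is clear for $\sfS$, and it
holds for $\sfT$ because $\bar q_0$ equals $y$ and $x$, respectively, in the two
cases above. Therefore $\langle Z,q_0^n\rangle=\pa^n\langle Z,1\rangle=0$.
\end{proof}

\section{Twisted super Yangians in R-matrix presentation}\label{sec:R}

\subsection{Yangians and twisted super Yangians}\label{sec:Y}
A matrix $M=(m_{ij})$ over a superalgebra, with $m_{ij}$ of parity $|i|+|j|$, is
identified with the even tensor $\sum(-1)^{|i||j|+|j|}m_{ij}\otimes e_{ij}$.
Such tensors multiply as ordinary matrices. We write $I_{ij}$ for the ordinary
matrix units, and
\[
\str M=\sum\ka_im_{ii},\qquad G=\sum I_{ii'},\qquad M'=GMG=(m_{i'j'}).
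\]
Let $P=\sum\ka_je_{ij}\otimes e_{ji}$ be the super flip, let
$P'=G_2PG_2=G_1G_2P$, and set $R(u)=1-P/u$ and $R'(u)=1-P'/u$.

\begin{dfn}
The superalgebra $\Y$ is generated by the coefficients of the entries of a
matrix $X(u)=(x_{ij}(u))=1+Au^{-1}+Bu^{-2}+\cdots$, subject to
\begin{gather}
R(u-v)X_1(u)R'(u+v)X_2(v)=X_2(v)R'(u+v)X_1(u)R(u-v),\label{RE}\\
X(u)X'(-u)=1.\label{unit}
\end{gather}
\end{dfn}

The super Yangian $\rY(\gl^\bs)$ is defined in the same way by a matrix $T(u)$
with entries $\delta_{ij}+\sum_{r\gge1}t_{ij}^{(r)}u^{-r}$ and the relation
$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$. The following standard facts are used
only in Section~\ref{sec:main}.
\begin{itemize}
\item[(Y1)] For the filtration $\deg t_{ij}^{(r+1)}=r$, the assignment
$t_{ij}^{(r+1)}\mapsto\ka_ie_{ij}z^r$ gives an isomorphism
$\gr\rY(\gl^\bs)\cong\rU(\gl^\bs[z])$; see \cite{Gow07,Pen16}.
\item[(Y2)] The assignment $X(u)\mapsto T(u)T'(-u)^{-1}$ gives a homomorphism
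$\iota:\Y\to\rY(\gl^\bs)$. See \cite{MR02} and \cite[\S3]{Lu23}, where the
generating matrix is $X(u)G$, written in an eigenbasis of $G$.
\item[(Y3)] The assignment $t_{ij}^{(r)}\mapsto\delta_{r1}\ka_ie_{ij}$ gives a
homomorphism $\mathrm{ev}:\rY(\gl^\bs)\to\rU(\gl^\bs)$; see \cite[\S2]{Lu23}.
\end{itemize}

\subsection{Two commutator formulas}
Write $A=(a_{ij})$. By \eqref{unit} we have $A'=A$. The coefficients of $u^{-1}$
and $u^{-2}$ in \eqref{RE} give, with $X_2=X_2(v)$,
\begin{align}
[A_1-P-P',\,X_2]&=0,\label{o1}\\
[B_1-v(P-P')+G_1G_2,\,X_2]&=(PA_1+A_1P')X_2-X_2(A_1P+P'A_1).\label{o2}
\end{align}
We take supertraces over the first factor. Since $\str_1P=1$ and $PM_1=M_2P$, we
have $\str_1(M_1P)=M$, and $\str_1(\Pi_1PM_1)=M\Pi$ for a numerical diagonal
matrix $\Pi$. Replacing $P$ by $P'$ conjugates these results by $G$.

To avoid signs, we attach to a pair $i,j$ a scalar $\theta$ of parity $|i|+|j|$.
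It is $1$ in the even case, and an adjoined odd Grassmann variable otherwise.

\begin{lem}\label{zero}
We have $[\ka_j\theta a_{ij},X(v)]=[K,X(v)]$, where
$K=\theta(I_{ji}+I_{j'i'})$. In particular, the $a_{ij}$ obey the commutation
relations of the elements $\ka_i(e_{ij}+e_{i'j'})$ of $\gl^\bs$.
\end{lem}
\begin{proof}
Multiply \eqref{o1} by $(\theta I_{ji})_1$ and apply $\str_1$. The second claim
is the coefficient of $v^{-1}$.
\end{proof}

\begin{lem}\label{lax}
Let $\Pi_n=I_{11}+\dots+I_{nn}$. For each $\tau$-stable set $J\subset\I^0$ there
is an even derivation $\pa_J$ of $\Y$ such that, with $X=X(v)$,
\[
\pa_JX=\sum_{n\in J}\Big((v-\sigma_n)[X,\Pi_n]-(1-\Pi_n)A\Pi_nX
+X\Pi_nA(1-\Pi_n)\Big).
\]
\end{lem}
\begin{proof}
We may assume $J=\{m,\tau m\}$ with $m\lle N/2$. Put $\Pi=\Pi_m$, so that
$\str\Pi=\varrho_m$ and $\str(\Pi G)=0$; for the rest of this proof, the
subscripts $1,2$ refer to tensor factors. By \eqref{o1}, both
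$\Pi_1(A_1-P-P')$ and its square commute with $X_2$. Apply $\str_1$ to these two
statements, and to \eqref{o2} multiplied by $\Pi_1$. Using
$(P+P')\Pi_1(P+P')=(1+G_1G_2)\Pi_2(1+G_1G_2)$, we obtain
\begin{align*}
[\str(\Pi A),X]&=[\Pi+\Pi',X],\\
[\str(\Pi A\Pi A),X]&=[2\Pi A\Pi+2\Pi'A\Pi'-\varrho_m(\Pi+\Pi'),X],\\
[\str(\Pi B),X]&=v[\Pi-\Pi',X]+(A\Pi+\Pi'A)X-X(\Pi A+A\Pi').
\end{align*}
Let $\xi=\str\big(\frac\varkappa2\Pi A+\frac12\Pi A\Pi A-\Pi B\big)$. Since
$\Pi'=1-\Pi_{\tau m}$ and $\sigma_{\tau m}=-\sigma_m$, these formulas show that
$[\xi,X]$ is the sum of the terms $n=m$ and $n=\tau m$ in the statement. Take
$\pa_J=\ad\xi$ if $m\ne\tau m$, and $\pa_J=\frac12\ad\xi$ otherwise.
\end{proof}

We abbreviate $\pa=\pa_{\I^0}$.

\section{Gauss decomposition}\label{sec:G}

\subsection{Gaussian generators}
There is a unique factorization $X(u)=F(u)D(u)E(u)$ with $F=(f_{ij})$ lower
unitriangular, $D=\mathrm{diag}(d_1,\dots,d_N)$, and $E$ upper unitriangular.
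Let $f_i=f_{i+1,i}$, and let $e_i$ be the $(i,i+1)$ entry of $E$. By
\eqref{unit}, we have $F'(-u)D'(-u)E'(-u)=E(u)^{-1}D(u)^{-1}F(u)^{-1}$. Both
sides are products of an upper unitriangular, a diagonal and a lower
unitriangular matrix, so the factors agree. In particular,
\begin{equation}\label{refl}
d_{i'}(-u)=d_i(u)^{-1},\qquad e_{\tau i}(u)=-f_i(-u).
\end{equation}
Let $\nu_i=\sigma_i$ if $\tau i=i\pm1$, and $\nu_i=0$ otherwise. The only nonzero
values are $\nu_\ell=-\nu_{\ell+1}=\ka_{\ell+1}/4$ when $N=2\ell+1$. Define
elements $b_{i,r},h_{i,r}$ of $\Y$ by
\begin{equation}\label{gens}
\begin{gathered}
b_i(u)=\sqrt{-1}\,f_i(u+\sigma_i),\qquad h_i(u)=(1+\nu_i/u)\,\zeta_i(u),\\
\text{where}\quad\zeta_i(u)=d_{i+1}(u+\sigma_i)\,d_i(u+\sigma_i)^{-1}.
\end{gathered}
\end{equation}
The \emph{special twisted super Yangian} $\SY$ is the subalgebra they generate.
In \cite{Lu26a} the two factors of $\zeta_i$ appear in the opposite order. They
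commute by Lemma~\ref{rel:hh}, so our generators are the same as those used
there.

\subsection{Derivations of the Gauss factors}
Write $M=M_-+M_0+M_+$ for the decomposition of a matrix into its strictly lower
triangular, diagonal and strictly upper triangular parts. Let $\delta$ be an
even derivation with $\delta X=MX-X\widetilde M$, and put $V=F^{-1}MF$ and
$W=DE\widetilde ME^{-1}D^{-1}$. The Leibniz rule gives
\[
F^{-1}(\delta F)+(\delta D)D^{-1}+D(\delta E)E^{-1}D^{-1}=V-W .
\]
The three terms on the left are the three parts of $V-W$. Hence
\begin{equation}\label{diff}
\delta D=(V_0-W_0)D,\qquad \delta F=MF-F(V_0+V_++W_-).
\end{equation}

\begin{lem}\label{shift}
We have $\pa_Jd_k(u)=0$. Moreover, $\pa_Jb_{j,r}$ equals $b_{j,r+1}$ if $j\in J$,
and $0$ otherwise. For nodes $i$ and $j=i-1$,
\begin{equation}\label{f31}
\big(\pa-2u-\tfrac{\ka_i}2\big)f_{i+1,j}(u+\sigma_j)=b_{i,0}\,b_j(u)-2a_{i+1,j}.
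\end{equation}
\end{lem}
\begin{proof}
For $\delta=\pa_J$, Lemma~\ref{lax} provides a lower triangular $M$ and an upper
triangular $\widetilde M$ with the same diagonal, whose entries are scalars.
Thus $V_+=W_-=0$ and $V_0=W_0=M_0$. By \eqref{diff}, $\pa_JD=0$ and
\[
\pa_JF(u)=\sum_{n\in J}\big((u-\sigma_n)[F(u),\Pi_n]-(1-\Pi_n)A\Pi_nF(u)\big).
\]
Now take the entries $(j+1,j)$ and $(j+2,j)$, replace $u$ by $u+\sigma_j$, and
use $b_{i,0}=\sqrt{-1}\,a_{i+1,i}$.
\end{proof}

\begin{lem}\label{zeroG}
The elements $a_{jj}$ commute with $D(u)$. For all nodes $i$ and all $k$,
\begin{equation}\label{b0d}
[b_{i,0},d_k(u)]=(\epsilon_k,\alpha_i)\,b_i(u-\sigma_i)d_k(u)
+(\epsilon_k,\alpha_{\tau i})\,d_k(u)b_i(-u-\sigma_i).
\end{equation}
For nodes $j\lle i$,
\begin{equation}\label{b0b}
[b_{i,0},b_j(u)]=\delta_{\tau i,j}\ka_i\big(\zeta_j(u)-1\big)
-\delta_{ij}\ka_{i+1}b_i(u)^2-\delta_{i-1,j}\ka_if_{i+1,j}(u+\sigma_j).
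\end{equation}
\end{lem}
\begin{proof}
Apply \eqref{diff} to Lemma~\ref{zero}, so that $M=\widetilde M=K$. For $a_{jj}$
the matrix $K$ is diagonal, whence $V_0=W_0=K$ and $\delta D=0$.

For $\delta=\ad(\ka_i\theta a_{i+1,i})$ we have
$K=\theta(I_{i,i+1}+I_{p+1,p})$ with $p=\tau i$. Only the first summand of $K$
contributes to $V_0+V_+$, and only the second to $W_0+W_-$. Explicitly,
\begin{align*}
V_0&=\theta f_iI_{ii}-f_i\theta I_{i+1,i+1},& V_+&=\theta I_{i,i+1},\\
W_0D&=D\,(e_p\theta I_{pp}-\theta e_pI_{p+1,p+1}),&
W_-&=\theta d_{p+1}d_p^{-1}I_{p+1,p}.
\end{align*}
Moving $\theta$ past $f_i$ or $e_p$ costs the sign $\ka_i\ka_{i+1}$. So the
entries $(k,k)$ and $(j+1,j)$ of \eqref{diff} give, for $j\lle i$,
\begin{align*}
[a_{i+1,i},d_k]&=(\epsilon_k,\alpha_i)f_id_k-(\epsilon_k,\alpha_p)d_ke_p,\\
[a_{i+1,i},f_j]&=\delta_{pj}\ka_i(1-d_{j+1}d_j^{-1})
-\delta_{ij}\ka_{i+1}f_i^2+\delta_{i-1,j}\ka_if_{i+1,j}.
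\end{align*}
It remains to substitute \eqref{refl} and \eqref{gens}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Explicit isomorphism}

\begin{thm}\label{main}
For every symmetric parity sequence $\bs$, sending $h_{i,r},b_{i,r}$ to the
elements \eqref{gens} defines a homomorphism $\Phi:\Yi\to\SY$, which induces an
isomorphism $\Yb\cong\SY$. The PBW monomials form a basis of this superalgebra.
In particular, $\Phi$ is an isomorphism if there is no exceptional node.
\end{thm}
\begin{proof}
In Section~\ref{sec:rel} we check that the elements \eqref{gens} satisfy
\eqref{hh}--\eqref{extra}. This gives a surjection $\Yb\to\SY$. By
Proposition~\ref{span}, it remains to prove that the PBW monomials are linearly
independent in $\Y$. We apply $\iota$ and use the filtration of (Y1).

The coefficient of $u^{-r-1}$ in $\iota x_{ij}(u)$ has degree at most $r$, with
symbol $\ka_i(e_{ij}+(-1)^re_{i'j'})z^r$. Products of several coefficients and
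shifts of $u$ contribute only terms of lower degree. Hence $b_{i,r}$ and
$h_{i,r}-\delta_{r0}\nu_i$ have the symbols
\[
\sqrt{-1}\,\ka_{i+1}\big(e_{i+1,i}+(-1)^re_{\tau i,\tau i+1}\big)z^r
\qquad\text{and}\qquad \big(H_i-(-1)^rH_{\tau i}\big)z^r,
\]
where $H_i=\ka_{i+1}e_{i+1,i+1}-\ka_ie_{ii}$. The symbol of $b_{[i,j],r}$ is
therefore a nonzero multiple of $e_{j+1,i}z^r$, plus terms $e_{kl}z^r$ with
$k-l<j+1-i$. So, up to the constants $\nu_i$, the symbols of the elements
\eqref{set} are linearly independent elements of $\gl^\bs[z]$. The PBW theorem
for $\rU(\gl^\bs[z])$ completes the proof.
\end{proof}

\subsection{Exceptional nodes}
The next result is not needed for Theorem~\ref{main}. It shows that $\Yb$ cannot
be replaced there by $\Yi$. The proof adapts the description of relations by
Verma modules due to Gabber and Kac \cite{GK81}. We write $\mu\lle\lambda$ if
$\lambda-\mu\in\sum_j\N\alpha_j$.

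\begin{thm}\label{sharp}
If $i$ is exceptional, then \eqref{extra} with $r=0$ does not hold in $\Yi$.
Consequently, $\Phi$ is an isomorphism if and only if $N\lle3$ or no two odd
nodes are adjacent.
\end{thm}
\begin{proof}
We construct a $\Yi$-module on which the relation fails. Let $\mathcal F$ be the
free algebra on the generators of $\Yi$, graded by $\deg b_{j,r}=\alpha_j$ and
$\deg h_{j,r}=0$. Put $\beta=\alpha_{i-1}+2\alpha_i+\alpha_{i+1}$. Since $i$ is
exceptional, no monomial in the relations of Definition~\ref{def} has degree
$\gge\beta$.

Let $\pi:\mathcal F\to\rU(\gl^\bs)$ be induced by
$\mathrm{ev}\circ\iota\circ\Phi$. We claim that all weights occurring in
$\pi(h_{j,r})$ are $\gge0$, and all those in $\pi(b_{j,r})$ are $\gge-\alpha_j$;
compare the estimates in \cite{HL26}. Indeed, let
$T=\mathsf F\mathsf D\mathsf E$ be the Gauss decomposition of $T$. Then
\[
\iota X(u)=\mathsf F(u)\cdot
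\mathsf D(u)\mathsf E(u)\mathsf E'(-u)^{-1}\mathsf D'(-u)^{-1}
\cdot\mathsf F'(-u)^{-1}.
\]
The middle factor, and hence each of its Gauss factors, involves only weights
$\gge0$. The outer factors are lower and upper unitriangular, and the $(j+1,j)$
entry of $\mathsf F$ has weight $-\alpha_j$. The claim follows.

Let $M(0)$ and $M(-\alpha_j)$ be the Verma modules of $\gl^\bs$, with highest
vectors $v$ and $v_j$. Let $\mathcal K$ be the kernel of
\[
\mathcal V=\bigoplus_{j\in\I^0}M(-\alpha_j)\longrightarrow M(0),
\qquad v_j\mapsto e_{j+1,j}v,
\]
and let $\mathcal K'$ be the submodule generated by the weight spaces
$\mathcal K_{-\gamma}$ with $\gamma\not\gge\beta$. The sum of these spaces is
stable under upper triangular matrices. Therefore
$\mathcal K'_{-\beta}\subset\mathfrak n^-\mathcal K$, where $\mathfrak n^-$ is
the strictly lower triangular subalgebra.

Put $\mathcal W=\C w\oplus\mathcal V/\mathcal K'$, with $w$ of weight $0$, and
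let $\mathcal F$ act on the second summand through $\pi$. For a generator $g$ at
the node $j$, the claim gives $\pi(g)v=\lambda v+\mu e_{j+1,j}v$, with $\mu=0$ if
$g=h_{j,r}$. Set $gw=\lambda w+\mu v_j$. Then $w\mapsto v$ extends the map above
to an $\mathcal F$-linear map $\mathcal W\to M(0)$. Its kernel is
$\mathcal K/\mathcal K'$, which has only weights $\lle-\beta$. Each defining
relation of $\Yi$ kills $\mathcal V/\mathcal K'$ and $M(0)$, so it sends $w$
into this kernel. But a monomial of degree $\gamma$ sends $w$ into weights
$\gge-\gamma$, and here $\gamma\not\gge\beta$. Thus the relation kills $w$, and
$\mathcal W$ is a $\Yi$-module.

Write $\rU(\mathfrak n^-)=\mathcal T/\mathcal J$, where $\mathcal T$ is free on
letters $\phi_j\mapsto e_{j+1,j}$, and let $\mathcal T_+$ be the augmentation
ideal. Then $\mathcal V=\mathcal T_+/\mathcal J\mathcal T_+$ and
$\mathcal K=\mathcal J/\mathcal J\mathcal T_+$. Apply the difference of the two
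sides of \eqref{extra}, with $r=0$, to $w$. As
$\pi(b_{j,0})=\sqrt{-1}\,\ka_{j+1}(e_{j+1,j}+e_{\tau j,\tau j+1})$, the
component of weight $-\beta$ is, up to sign, the class of
$q=[[\phi_{i-1},\phi_i],[\phi_i,\phi_{i+1}]]$. So it suffices to show that
$q\notin\mathcal T_+\mathcal J+\mathcal J\mathcal T_+$.

The word $\phi_i\phi_{i+1}\phi_i\phi_{i-1}$ occurs in $q$ with coefficient
$\pm1$. However, neither of its subwords of length three occurs in an element of
the graded ideal $\mathcal J$. Indeed, $\phi_{i+1}\phi_i\phi_{i-1}$ is the only
word of its weight which acts nontrivially on $\C^\bs$. Since $i$ is odd,
$\phi_i\phi_{i+1}\phi_i$ is the only word of its weight with nonzero image in
$\rU(\mathfrak n^-)$, the image being $e_{i+1,i}e_{i+2,i}$.
\end{proof}

\section{Relations between Gaussian generators}\label{sec:rel}

It remains to deduce \eqref{hh}--\eqref{extra} in $\Y$ from the formulas of
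Sections~\ref{sec:R} and~\ref{sec:G}.

\subsection{Quadratic relations}

\begin{lem}\label{rel:hb}
Let $g_{kj}(w)=1-(\epsilon_k,\alpha_j)/(w-\sigma_j)$. Then
\begin{equation}\label{conj}
d_k(u)\,\sfb_j(x)\,d_k(u)^{-1}=\frac{g_{kj}(u-x)}{g_{k,\tau j}(u+x)}\,\sfb_j(x),
\end{equation}
and \eqref{hb} holds.
\end{lem}
\begin{proof}
Formula \eqref{b0d} says that the currents $g_{kj}(u-x)\sfb_j(x)d_k(u)$ and
$g_{k,\tau j}(u+x)d_k(u)\sfb_j(x)$ agree on the polynomial $1$. Applying $\pa^r$
shows that they agree on $x^r$, which proves \eqref{conj}. Inspecting the cases
$j=i$ and $j=i\pm1$, we find for all nodes $i,j$ that
\[
\frac{g_{i+1,j}(w+\sigma_i)}{g_{ij}(w+\sigma_i)}=\frac{w+c_{ij}/2}{w-c_{ij}/2}.
\]
Hence, with $c=c_{ij}$ and $\bar c=c_{i,\tau j}=c_{\tau i,j}$,
\[
h_i(u)\,\sfb_j(x)\,h_i(u)^{-1}
=\frac{(u-x+c/2)(u+x-\bar c/2)}{(u-x-c/2)(u+x+\bar c/2)}\,\sfb_j(x).
\]
Clearing the denominator gives \eqref{hb'}.
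\end{proof}

\begin{lem}\label{rel:bb}
The relations \eqref{bb} and \eqref{bb0} hold for $j\lle i$.
\end{lem}
\begin{proof}
For either relation, the difference $\Delta_{r,s}$ of the two sides satisfies
$\Delta_{r+1,s}=\pa\Delta_{r,s}-\Delta_{r,s+1}$. So it is enough to treat $r=0$.

Suppose first that $c_{ij}=0$. Then \eqref{bb0} implies \eqref{bb}. If $j<i-1$,
then \eqref{bb0} with $r=0$ is \eqref{b0b}. If $j=i$ is odd, we show by induction
on $r+s$ that $[b_{i,r},b_{i,s}]=0$, as in \cite[\S6.4]{Lu26a}. Assume this for
$r+s<n$. Since $b_i(u)^2=\frac12[b_i(u),b_i(u)]$, formula \eqref{b0b} gives
$[b_{i,0},b_{i,n}]=0$. The recursion for $\Delta_{r,s}$ then gives the other
cases with $r+s=n$.

Now let $c_{ij}\ne0$, and write $\equiv$ for equality modulo polynomials in $u$.
Since $\pa b_j(u)=ub_j(u)-b_{j,0}$, relation \eqref{bb} with $r=0$ reads
\begin{equation}\label{goal}
(\pa-2u)[b_{i,0},b_j(u)]\equiv
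\tfrac{c_{ij}}2\{b_{i,0},b_j(u)\}-2\delta_{\tau i,j}\ka_i\,u\,h_j(u).
\end{equation}
If $j=i$ is even, this follows from \eqref{b0b}, because
$(\pa-2u)b_i(u)^2=-\{b_{i,0},b_i(u)\}$. If $j=i-1$, then \eqref{b0b} and
\eqref{f31} give
\[
\big(\pa-2u-\tfrac{\ka_i}2\big)[b_{i,0},b_j(u)]\equiv
-\ka_ib_{i,0}b_j(u)-\delta_{\tau i,j}\ka_i\big(2u+\tfrac{\ka_i}2\big)\zeta_j(u).
\]
This is \eqref{goal}, because $c_{ij}=-\ka_i$, and $\nu_j=\ka_i/4$ when
$\tau i=j$.
\end{proof}

\begin{lem}\label{rel:hh}
For every node $j$, the series $d_j(u)$ and $d_{j+1}(u)$ commute, and
$h_{\tau j}(u)=h_j(-u)$. The relations \eqref{hh}, \eqref{bb} and \eqref{bb0}
hold for all $i,j$.
\end{lem}
\begin{proof}
Let $j\lle i=\tau j$. By \eqref{conj}, conjugation by $d_k(v)$ multiplies
$Q_{ij}(x,y)$ by
\[
\frac{g_{ki}(v-x)\,g_{kj}(v-y)}{g_{kj}(v+x)\,g_{ki}(v+y)} ,
\]
which equals $1$ when $x+y=0$. By Lemma~\ref{rel:bb} we may use \eqref{bb'},
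which gives $(x+y)Q_{ij}=0$. So $d_k(v)$ commutes with the values of $Q_{ij}$,
that is, with $h_{j,r}$ for $r\gge1$. It also commutes with
$h_{j,0}=a_{j+1,j+1}-a_{jj}+\nu_j$, by Lemma~\ref{zeroG}. Thus
$[d_k(v),h_j(u)]=0$ for all $k$.

Taking $k=j$, we see that $d_j(u)$ commutes with $d_{j+1}(u)$. By \eqref{refl},
the same holds at the node $\tau j$, and $h_{\tau j}(u)=h_j(-u)$. Hence every
$h_j(u)$ commutes with every $d_k(v)$, and \eqref{hh} follows. Finally,
Lemma~\ref{lem:sym} removes the restriction $j\lle i$ from Lemma~\ref{rel:bb}.
\end{proof}

\subsection{Serre relations}

\begin{lem}
The relations \eqref{cubic}, \eqref{quartic} and \eqref{extra} hold.
\end{lem}
\begin{proof}
We first reduce to the case in which all modes are zero. For \eqref{cubic} this
is Proposition~\ref{serre}. In \eqref{quartic} the nodes $i-1,i,i+1$ lie in three
different $\tau$-orbits, and in \eqref{extra} the orbit of $j$ contains neither
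$i$ nor $k$. So the general case of these two relations is obtained by applying
the derivations $\pa_J$ of single orbits.

By Lemma~\ref{zero} we may now compute in $\gl^\bs$, with
$b_{i,0}=\sqrt{-1}\,\ka_{i+1}\sfk_{i+1,i}$ and $\sfk_{ab}=e_{ab}+e_{a'b'}$. The
$\sfk_{ab}$ are fixed by the automorphism $\vartheta:e_{ab}\mapsto e_{a'b'}$.

Let $i$ be even and $j=i\pm1$. In the three cases of \eqref{cubic}, the matrix
$(\ad\sfk_{i+1,i})^2e_{j+1,j}$ equals $0$, $e_{j+1,j}$ and $-2\sfk_{i+1,i}$,
respectively. Applying $1+\vartheta$, we find that
$[b_{i,0},[b_{i,0},b_{j,0}]]$ equals $0$, $-b_{j,0}$ and $4b_{i,0}$. These are
the required values; in the last case we use $[b_{i,0},h_{j,0}]=3\ka_ib_{i,0}$,
which is an instance of \eqref{hb}.

Let $i$ be odd. If $\tau i\ne i-1$, then $[b_{i-1,0},b_{i,0}]$ is a multiple of
$\sfk_{i+1,i-1}$. If $\tau i\ne i+1$, then $[b_{i,0},b_{i+1,0}]$ is a multiple of
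$\sfk_{i+2,i}$. These two matrices supercommute, because $N\ne2i$. This proves
\eqref{quartic}, and \eqref{extra} for $k\ne\tau i$. If $k=\tau i$, then
$N=2\ell+1$, $\{i,k\}=\{\ell,\ell+1\}$, and
\[
[b_{i,0},b_{k,0}]=2e_{\ell+1,\ell+1}+\sum_{a,b\in\{\ell,\ell+2\}}e_{ab}.
\]
Bracketing with this matrix on the right multiplies $\sfk_{\ell+1,\ell-1}$ by
$-2$ and $\sfk_{\ell+3,\ell+1}$ by $2$. This is \eqref{extra} for $j=\ell-1$ and
$j=\ell+2$, respectively.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{GNW18}

\bibitem[BK05]{BK05} J.~Brundan and A.~Kleshchev,
\emph{Parabolic presentations of the Yangian $Y(\mathfrak{gl}_n)$},
Comm. Math. Phys. \textbf{254} (2005), 191--220.

\bibitem[CS26]{CS26} W.~Cui and Y.~Shen,
\emph{A Serre-type presentation for $\imath$quantum supergroups of type A},
arXiv:2609.02176.

\bibitem[GK81]{GK81} O.~Gabber and V.~Kac,
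\emph{On defining relations of certain infinite-dimensional Lie algebras},
Bull. Amer. Math. Soc. \textbf{5} (1981), 185--189.

\bibitem[GTL16]{GTL16} S.~Gautam and V.~Toledano Laredo,
\emph{Yangians, quantum loop algebras, and abelian difference equations},
J. Amer. Math. Soc. \textbf{29} (2016), 775--824.

\bibitem[Gow07]{Gow07} L.~Gow,
\emph{Gauss decomposition of the Yangian $Y(\mathfrak{gl}_{m|n})$},
Comm. Math. Phys. \textbf{276} (2007), 799--825.

\bibitem[GNW18]{GNW18} N.~Guay, H.~Nakajima and C.~Wendlandt,
\emph{Coproduct for Yangians of affine Kac--Moody algebras},
Adv. Math. \textbf{338} (2018), 865--911.

\bibitem[HL26]{HL26} B.~Huang and K.~Lu,
\emph{Quasi-split iYangians: minimalistic presentations and coideal structures},
arXiv:2609.08269.

\bibitem[JLM18]{JLM18} N.~Jing, M.~Liu and A.~Molev,
\emph{Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian
in types $B$, $C$ and $D$}, Comm. Math. Phys. \textbf{361} (2018), 827--872.

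\bibitem[Lev93]{Lev93} S.~Levendorskii,
\emph{On generators and defining relations of Yangians},
J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[Lu23]{Lu23} K.~Lu,
\emph{Twisted super Yangians of type AIII and their representations},
arXiv:2311.16373.

\bibitem[Lu26a]{Lu26a} K.~Lu,
\emph{Twisted super Yangians of quasi-split type A}, arXiv:2607.16594.

\bibitem[Lu26b]{Lu26b} K.~Lu,
\emph{Classification of twisted Yangians as coideal subalgebras of Yangians},
arXiv:2610.25003.

\bibitem[LWZ23]{LWZ23} K.~Lu, W.~Wang and W.~Zhang,
\emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[LZ24]{LZ24} K.~Lu and W.~Zhang,
\emph{A Drinfeld type presentation of twisted Yangians of quasi-split type},
arXiv:2408.06981.

\bibitem[MR02]{MR02} A.~Molev and E.~Ragoucy,
\emph{Representations of reflection algebras},
Rev. Math. Phys. \textbf{14} (2002), 317--342.

\bibitem[Pen16]{Pen16} Y.-N.~Peng,
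\emph{Parabolic presentations of the super Yangian $Y(\mathfrak{gl}_{M|N})$
associated with arbitrary 01-sequences},
Comm. Math. Phys. \textbf{346} (2016), 313--347.

\bibitem[RS07]{RS07} E.~Ragoucy and G.~Satta,
\emph{Analytical Bethe ansatz for closed and open $gl(M|N)$ super-spin chains in
arbitrary representations and for any Dynkin diagram},
J. High Energy Phys. (2007), no.~9, 001.

\bibitem[Reg26a]{Reg26a} V.~Regelskis,
\emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current
relations}, arXiv:2607.14692.

\bibitem[Reg26b]{Reg26b} V.~Regelskis,
\emph{Twisted Yangians of quasi-split type DI and Drinfeld type current
relations}, arXiv:2611.08357.

\bibitem[Skl88]{Skl88} E.~Sklyanin,
\emph{Boundary conditions for integrable quantum systems},
J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[Sym80]{Sym80} W.~Symes,
\emph{Systems of Toda type, inverse spectral problems, and representation
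theory}, Invent. Math. \textbf{59} (1980), 13--51.

\bibitem[Tsy20]{Tsy20} A.~Tsymbaliuk,
\emph{Shuffle algebra realizations of type $A$ super Yangians and quantum affine
superalgebras for all Cartan data},
Lett. Math. Phys. \textbf{110} (2020), 2083--2111; arXiv:1909.13732.

\bibitem[Yam94]{Yam94} H.~Yamane,
\emph{Quantized enveloping algebras associated with simple Lie superalgebras and
their universal $R$-matrices},
Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

\end{thebibliography}
\end{document}
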